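\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Graded twisted planes and algebras of minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field. We classify the graded twisted planes (the graded twisted tensor products of $k[X]$ with $k[Y]$). This settles the case left open by Bances and Valqui and disproves their conjecture about it. More generally, we determine all the graded algebras generated in degree one with Hilbert series $(1-t)^{-2}$, which are the extremal algebras in Bergman's gap theorem. Each one is quadratic, belongs to one of two explicit noetherian families, or is monomial.
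\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field. An algebra $C$ is a twisted tensor product of two subalgebras $A$ and $B$ when its multiplication induces a bijection $A\ot B\to C$. Ore extensions and smash products are built in this way, and the construction serves as a noncommutative product of spaces \cite{C-S-V}. The whole structure is recorded by the twisting map $s\colon B\ot A\to A\ot B$, which rewrites a product $ba$ in the opposite order.

A {\em twisted plane} is a twisted tensor product of $k[X]$ with $k[Y]$. The problem of classifying these algebras was posed by Guccione, Guccione and Valqui in \cite{G-G-V}, where several families were constructed. Later work has concentrated on the {\em graded} twisted planes, whose twisting maps preserve the total degree. Conner and Goetz \cite{C-G1,C-G2} classified the quadratic ones. Bances and Valqui \cite{B-V} showed that any other is a certain isolated example, is a member of an explicit family $A(n,d,a)$, or falls into a last case, which they left unclassified. Inside this last case they constructed an uncountable family $B(a,L)$. They conjectured that no plane in the last case is determined by finitely many commutation rules.

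In this paper we complete the classification, over every field. We do so by forgetting the two polynomial subalgebras and keeping only the Hilbert series. By a theorem of Bergman, if a graded algebra $A$ is generated in degree one and the dimensions of its components are unbounded, then $\dim A_m\ge m+1$ for all $m$. We determine all the algebras for which equality holds, with no further hypothesis. They are:

\begin{itemize}

\smallskip

\item the algebras $k\langle a,b\rangle/(r)$, where $r$ is quadratic and is not a scalar multiple of a square;

\smallskip

\item for each $n\ge 2$, the algebras with relations $ba^jb=0$ ($0\le j\le n-2$) and either $a^nb=q\,ba^n$ with $q\ne0$, or $a^nb-ba^n=ba^{n-1}b$;

\smallskip

\item the monomial algebras of the languages that have $m+1$ words of each length $m$.

\smallskip

\end{itemize}
The languages in the last item are known from the work of Morse and Hedlund \cite{M-H} and of Coven and Hedlund \cite{C-H}, and our result is the counterpart for algebras of their description of the sequences of minimal complexity. Normal bases of algebras of such small growth were described by Belov and Chernyatiev \cite{B-C}, and the prime monomial algebras with Hilbert series $(1-t)^{-2}$ were studied by Bell and Greenfeld \cite{B-G}. A normal basis only gives the leading words of the relations. Our main task is to control the remaining terms, and to show that outside the first two items they can all be removed by one linear change of generators.

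It follows that the last case of Bances and Valqui consists of monomial algebras, with $X$ and $Y$ placed in general position. Infinitely many of them are finitely presented, and these refute the conjecture. We do not classify the ungraded twisted planes. For those whose twisting map does not raise the degree, our results give the associated graded algebra.

\smallskip

The contents are as follows. Section~1 fixes the terminology and draws two consequences of Bergman's theorem. In Section~2 we list the languages with $m+1$ words of each length $m$; this material is classical, and we prove it in the form that we need. Section~3 contains the classification of algebras, Theorem~\ref{main}, whose key step is Proposition~\ref{rigidity}. In Section~4 we deduce the classification of the graded twisted planes, Theorem~\ref{planes}, and we answer the conjecture in Corollary~\ref{extension}. Finally, in Section~5 we prove that an algebra with Hilbert series $(1-t)^{-2}$ is either noetherian or monomial, and never both.

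\section{Preliminaries}

By a {\em graded algebra} we mean an algebra $A=\bigoplus_{m\ge0}A_m$ with $A_0=k$, generated by the finite dimensional space $A_1$. Isomorphisms of graded algebras preserve degrees. We say that $A$ has {\em plane growth} if $\dim A_m=m+1$ for every $m$. This property passes to the opposite algebra, which often allows us to treat only one of two symmetric cases.

A graded twisted plane is the same thing as a triple $(A,x,y)$, where $A$ is a graded algebra, $x,y\in A_1$, and the monomials $x^iy^j$ form a basis of $A$. The twisting map sends $Y^j\ot X^i$ to the expansion of $y^jx^i$ in this basis. Two triples $(A,x,y)$ and $(A',x',y')$ are {\em equivalent} if some isomorphism $A\to A'$ maps $kx$ onto $kx'$ and $ky$ onto $ky'$. The definition in \cite{G-G-V} allows all the automorphisms of $k[X]$ and $k[Y]$. It gives the same relation on graded twisted planes, as one sees by passing to associated graded maps.

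\smallskip

A {\em language} is a set $L$ of words in the letters $a,b$ that contains every factor (block of consecutive letters) of each of its elements. We let $|v|$ denote the length of a word $v$, and $L_m$ the set of words of length $m$ in $L$. The {\em monomial algebra} $k[L]$ is the quotient of $k\langle a,b\rangle$ by the span of the words not in $L$. We say that $L$ has plane growth if $k[L]$ does.

Let $A=k\langle a,b\rangle/J$ be a graded algebra. Order the words of each length lexicographically, starting either from $a<b$ or from $b<a$. The words that are not the greatest word of a nonzero homogeneous element of $J$ form a language, whose image in $A$ is a basis. We call these two languages the {\em initial languages} of $A$.

The next result is due to Bergman, and holds for any finite alphabet. See \cite[Lemma~2.4]{K-L}.

\begin{proposition}\label{bergman}
If a language $L$ has at most $d$ words of length $d$ for some $d\ge1$, then the numbers $\#L_m$ are bounded. Hence, if a graded algebra satisfies $\dim A_d\le d$ for some $d\ge 1$, then the numbers $\dim A_m$ are bounded.
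\end{proposition}

\begin{lemma}\label{socle}
If $A$ has plane growth and $f\in A_d$ is nonzero, then $A_1f\ne0$ and $fA_1\ne0$.
\end{lemma}

\begin{proof}
Suppose that $A_1f=0$. Then $d\ge1$, the space $I=fA$ is a two-sided ideal, and $fI=0$. Since $\dim(A/I)_d=d$, the components of $A/I$ have bounded dimension. Left multiplication by $f$ maps $A/I$ onto $I$, so the same is true of $I$, and hence of $A$. This is a contradiction. The other assertion is symmetric.
\end{proof}

The {\em Rauzy graph} $\Gamma_p(L)$ of a language $L$ is the directed graph with vertex set $L_p$ and edge set $L_{p+1}$, in which an edge goes from its prefix to its suffix. We identify a path of $\ell\ge1$ edges with a word of length $p+\ell$ all of whose factors of length $p+1$ lie in $L$. A graph is a {\em figure eight with center $w$} if it is the union of two simple cycles that meet only at the vertex $w$.

\begin{lemma}\label{rauzy}
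Let $L$ be a language of plane growth and let $p\ge0$. One of the following holds:
\begin{enumerate}
\item Every path of two edges in $\Gamma_p(L)$ belongs to $L$.
\item $\Gamma_p(L)$ is a figure eight with center $w$, and has $p+4$ paths of two edges. Exactly one of them is not in $L$, and it is one of $awa$, $awb$, $bwa$, $bwb$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $p+1$ vertices and $p+2$ edges. By Lemma~\ref{socle}, every vertex has an incoming and an outgoing edge. So exactly one vertex has two incoming edges and exactly one has two outgoing edges. If these vertices are different, then there are $p+3=\#L_{p+2}$ paths of two edges, and (1) holds.

Suppose that they coincide with $w$. Then there are $p+4$ paths of two edges, and the graph is the disjoint union of a figure eight with center $w$ and possibly some cycles. If such cycles were present, the factors of the paths in the figure eight would form a language with at most $p$ words of length $p$. This contradicts Proposition~\ref{bergman}, because a figure eight has an unbounded number of paths of given length. Finally, the middle vertex of the path missing from $L$ is $w$. Otherwise the first edge of that path could not be extended to the right in $L$, contrary to Lemma~\ref{socle}.
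\end{proof}

\section{Languages of plane growth}

The description given here is a form of the results of \cite{M-H,C-H}. The proof follows the evolution of the Rauzy graphs, as in \cite{A-R}.

Let $\delta=(\delta_1,\delta_2,\dots)$ be a finite or infinite sequence of letters. Let $w_0$ be the empty word, $u_0=a$ and $v_0=b$, and define recursively
\begin{align*}
f_{h+1}&=bw_hb, & (w_{h+1},u_{h+1},v_{h+1})&=(w_hu_h,\ u_h,\ v_hu_h) &&\text{if $\delta_{h+1}=a$,}\\
f_{h+1}&=aw_ha, & (w_{h+1},u_{h+1},v_{h+1})&=(w_hv_h,\ u_hv_h,\ v_h) &&\text{if $\delta_{h+1}=b$.}
\end{align*}
Note that $|u_h|+|v_h|=|w_h|+2$. Let $L(\delta)$ be the language of the words that have no $f_i$ as a factor. If $\delta$ has finite length $h\ge0$, we let $L^+(\delta)$ and $L^-(\delta)$ be the languages obtained from $L(\delta)$ by also forbidding the factor $aw_hb$ or the factor $bw_ha$, respectively.

\begin{proposition}\label{languages}
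The languages of plane growth are the $L(\delta)$ with $\delta$ infinite and the $L^{\pm}(\delta)$ with $\delta$ finite. These languages are pairwise different.
\end{proposition}

\begin{proof}
Let $\delta$ have finite length $h$, and write $w,u,v$ for $w_h,u_h,v_h$. We prove by induction on $h$ that:
\begin{itemize}
\item[(a)] $L(\delta)$ has $m+1$ words of each length $m\le|w|+1$.
\item[(b)] $\Gamma_{|w|}(L(\delta))$ is a figure eight with center $w$, whose cycles are the paths $U=wu$ and $V=wv$. The first and last edges of $U$ are $wa$ and $aw$, and those of $V$ are $wb$ and $bw$.
\end{itemize}
This is clear for $h=0$. Assume it for $\delta$. Since $|f_i|\le|w|+1$ for $i\le h$, the words of $L(\delta)$ of length at least $|w|$ are the paths of this graph.

Now forbid one of the four words $cwd$, where $c,d$ are letters, and call a path admissible if it avoids that word. Every admissible path can be extended at both ends. Let $t_\ell$ be the number of admissible paths of $\ell$ edges that have two admissible extensions to the right. Then $t_0=1$, and the number of admissible paths increases by $t_\ell$ when the length goes from $\ell$ to $\ell+1$.

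If $awb$ is forbidden, then $V$ cannot follow $U$. For $\ell\ge1$, the paths counted by $t_\ell$ are those that end with the edge $bw$. They stay inside $V$, so $t_\ell=1$. Thus $L^+(\delta)$ has plane growth, and by symmetry so does $L^-(\delta)$.

If $bwb$ is forbidden, then $V$ cannot follow $V$, and we obtain $L(\delta,a)$. For $\ell\ge1$, the paths counted by $t_\ell$ are those that end with the edge $aw$, so $t_\ell=1$ for $\ell\le|u|$. This proves (a) for $(\delta,a)$. Put $w'=wu$. The admissible paths $UU=w'u$ and $UVU=w'vu$ contain $w'$ only at their two ends. The first begins with $w'a$ and ends with $aw'$, and the second begins with $w'b$ and ends with $bw'$. By (a), every vertex of $\Gamma_{|w'|}(L(\delta,a))$ other than $w'$ has exactly one incoming and one outgoing edge. So these two words are simple cycles of that graph, meeting only at $w'$. They have $|u|+|vu|=|w'|+2$ edges in all, and so they exhaust the graph. This proves (b) for $(\delta,a)$. The case of $awa$ is symmetric, and the induction is complete.

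If $\delta$ is infinite, then $L(\delta)$ agrees with $L(\delta_1,\dots,\delta_h)$ up to length $|w_h|+1$ for every $h$. Hence it has plane growth.

Conversely, let $L$ have plane growth. Suppose that $L\subseteq L(\delta)$ for some $\delta$ of length $h$, as is the case for $h=0$. By (a) the two languages agree up to length $|w_h|+1$. By (b) and Lemma~\ref{rauzy}, exactly one of the words $cw_hd$ is missing from $L$. If $c\ne d$, then $L$ is contained in $L^+(\delta)$ or $L^-(\delta)$, and equality holds by counting. If $c=d$, then $L\subseteq L(\delta,e)$ for a unique letter $e$, and we repeat the argument. If the process never stops, then $L=L(\delta)$ for an infinite $\delta$. Each step is determined by $L$, which proves the last assertion.
\end{proof}

\begin{example}\label{examples}
The sequence $(a,a,a,\dots)$ forbids all the words $ba^jb$. If $\delta$ consists of $n-1$ letters $a$, then $L(\delta)$ is obtained by forbidding $ba^jb$ for $0\le j\le n-2$. In this case $L^+(\delta)$, $L^-(\delta)$ and $L(\delta,b)$ also forbid $a^nb$, $ba^n$ and $a^{n+1}$, respectively. The infinite sequences that are not eventually constant give the Sturmian languages. For instance, $(a,b,a,b,\dots)$ forbids $b^2$, $a^3$, $babab$, $a^2ba^2ba^2,\dots$, and gives the factors of the Fibonacci word.
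\end{example}

\section{Algebras of plane growth}

For $n\ge1$, let
$$
B_n=k\langle a,b\rangle/(ba^jb:0\le j\le n-2)\qquad\text{and}\qquad z=ba^{n-1}b.
$$
So $B_1$ is the free algebra. A basis of $B_n$ is given by the words in which any two consecutive occurrences of $b$ are separated by at least $n-1$ letters $a$. For $(\alpha,\beta)\ne(0,0)$ and $\gamma\in k$, let
$$
D(n;\alpha,\beta,\gamma)=B_n/(\alpha a^nb+\beta ba^n+\gamma z).
$$
In $B_n$ we have $bfb=0$ for every $f$ of degree at most $n-2$. Hence each substitution
\begin{equation}\label{subst}
a\mapsto\mu a+\nu b,\qquad b\mapsto\kappa b\qquad(\mu\kappa\ne0)
\end{equation}
is an automorphism of $B_n$. It transforms the last relation of $D(n;\alpha,\beta,\gamma)$ according to the rule
\begin{equation}\label{rule}
(\alpha,\beta,\gamma)\mapsto\kappa\mu^{n-1}\bigl(\mu\alpha,\ \mu\beta,\ \kappa\gamma+\nu(\alpha+\beta)\bigr).
\end{equation}

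\begin{lemma}\label{D}
The algebra $D(n;\alpha,\beta,\gamma)$ has plane growth.
\end{lemma}

\begin{proof}
Passing to the opposite algebra, we can assume that $\beta\ne0$. Order the words by length, and then lexicographically from the right with $a>b$. The leading words of the relations are $ba^n$ and the $ba^jb$ with $j\le n-2$. The only ambiguities that involve $ba^n$ are the words $ba^jba^n$. One reduction of such a word gives $0$. The other gives a linear combination of $ba^jz$ and $ba^{n+j}b$, and the latter reduces to a linear combination of $a^nba^jb$ and $za^jb$. All of these reduce to $0$. By the Diamond Lemma \cite{Be}, a basis is formed by the words $a^iv$, where $v$ is a prefix of $ba^{n-1}ba^{n-1}\cdots$. There are $m+1$ such words of length $m$.
\end{proof}

\begin{theorem}\label{main}
A graded algebra has plane growth if and only if it is isomorphic to one of the following:
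\begin{enumerate}

\smallskip

\item $k\langle a,b\rangle/(r)$, where $r$ is homogeneous of degree $2$ and is not a scalar multiple of the square of a linear form.

\smallskip

\item $Q(n,q)=B_n/(a^nb-q\,ba^n)$ or $J(n)=B_n/(a^nb-ba^n-ba^{n-1}b)$, where $n\ge2$ and $q\in k\setminus\{0\}$.

\smallskip

\item $k[L(\delta)]$ with $\delta$ infinite, or $k[L^{\pm}(\delta)]$ with $\delta$ finite and nonempty, where in both cases $\delta_1=a$.

\smallskip

\end{enumerate}
The algebras in (2) and (3) are pairwise non-isomorphic, and none of them is isomorphic to an algebra in (1).
\end{theorem}

The proof needs three preliminary results. In all three, $A$ is an algebra of plane growth, $n\ge2$, and $a,b$ is a basis of $A_1$ such that
$$
ba^jb=0\quad\text{for $0\le j\le n-2$,}\qquad\text{and}\qquad z=ba^{n-1}b\ne0.
$$
So $A$ is a quotient of $B_n$. The component of degree $m$ of $B_n$ has dimension $m+1$ for $m\le n$, dimension $n+3$ for $m=n+1$, and dimension $n+6$ for $m=n+2$. Therefore the kernel of $B_n\to A$ vanishes in degrees at most $n$, and has dimension $3$ in degree $n+2$. In degree $n+1$ it is spanned by a single element
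$$
r=\varepsilon a^{n+1}+\sum_{i=0}^n\gamma_i\,a^iba^{n-i}+\gamma z.
$$

\begin{lemma}\label{nilpotent}
If $\varepsilon\ne0$, then $(a+\nu b)^{n+1}=0$ in $A$ for some $\nu\in k$.
\end{lemma}

\begin{proof}
Take $\varepsilon=1$. Replacing $a$ by $a+\gamma_0b$, we can assume that $\gamma_0=0$. The four elements $ar$, $ra$, $br$, $rb$ lie in a space of dimension $3$, so in $B_n$ there is a nontrivial relation
$$
\kappa_1ar+\kappa_2ra+\kappa_3br+\kappa_4rb=0.
$$
The coefficients of $a^{n+2}$, $ba^{n+1}$ and $a^{n+1}b$ give $\kappa_2=-\kappa_1$, $\kappa_3=0$ and $\kappa_4=-\kappa_1\gamma_n$. In particular $\kappa_1\ne0$. For $1\le i\le n$, the coefficient of $a^iba^{n+1-i}$ gives $\gamma_i=\gamma_{i-1}$. So all the $\gamma_i$ vanish, and $\kappa_4=0$. The coefficient of $az$ now gives $\gamma=0$. Thus $r=a^{n+1}$.
\end{proof}

\begin{lemma}\label{inflated}
If $\varepsilon=0$, then $(\gamma_n,\gamma_0)\ne(0,0)$ and $A=D(n;\gamma_n,\gamma_0,\gamma)$.
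\end{lemma}

\begin{proof}
Since $z\ne0$ in $A$, some $\gamma_i$ is nonzero. Put $z_j=ba^{n-1+j}b$, so that $z_0=z$. For $1\le j\le n-1$, the equalities $ra^{j-1}b=0$ and $ba^{j-1}r=0$ in $A$ read
\begin{equation}\label{two}
\sum_{i=0}^j\gamma_i\,a^iz_{j-i}=0\qquad\text{and}\qquad\sum_{i=0}^j\gamma_{n-i}\,z_{j-i}a^i=0.
\end{equation}

Suppose that $\gamma_0=\gamma_n=0$, and let $j$ be the least index with $\gamma_j\ne0$. Then $1\le j\le n-1$, and the first equality gives $a^jz=0$. Let $h<j$ be the greatest exponent with $a^hz\ne0$. Since $h\le n-2$, the element $a^hz$ is killed on the left by both $a$ and $b$. This contradicts Lemma~\ref{socle}.

So, passing to the opposite algebra if necessary, we can assume that $\gamma_0\ne0$. By induction, the first equality in~\eqref{two} shows that $z_j\in k\,a^jz$ for $0\le j\le n-1$. Fix $j$ with $1\le j\le n-1$ and put $m=n+1+j$. We look at the words of length $m$, according to the number of letters $b$ in them.
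\begin{itemize}
\item Those with three or more are zero, because $m\le 2n$.
\item Those with two are multiples of the elements $a^{j-i}za^i$, with $0\le i\le j$.
\item If $i\ge n$, the relation $r$ expresses $a^{m-1-i}ba^i$ in terms of words of the same form with smaller $i$, and of a word with two letters $b$.
\end{itemize}
Hence $A_m$ is spanned by
$$
a^m,\qquad a^{m-1-i}ba^i\quad(0\le i<n),\qquad a^{j-i}za^i\quad(0\le i\le j).
$$
These are $m+1$ elements, so they form a basis. The term $z_{j-i}a^i$ is a multiple of $a^{j-i}za^i$. Thus, taking the coefficient of $za^j$ in the second equality of~\eqref{two}, we get $\gamma_{n-j}=0$.

We have shown that $r=\gamma_na^nb+\gamma_0ba^n+\gamma z$. So $A$ is a quotient of $D(n;\gamma_n,\gamma_0,\gamma)$, and the two algebras coincide by Lemma~\ref{D}.
\end{proof}

\begin{proposition}\label{rigidity}
If $a^{n+1}=0$ in $A$, then the kernel $J$ of $k\langle a,b\rangle\to A$ is spanned by words.
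\end{proposition}

\begin{proof}
We know that $J_m$ is spanned by words for $m\le n+1$. Let $p\ge n$ and assume that this holds for $m\le p+1$. We will prove it for $m=p+2$.

Both initial languages of $A$ have plane growth, and up to length $p+1$ both consist of the words that are nonzero in $A$. So they have the same Rauzy graph $\Gamma$ of order $p$. Let $M$ be the quotient of $k\langle a,b\rangle$ by the ideal generated by the $J_m$ with $m\le p+1$. It is a monomial algebra that maps onto $A$, and the paths of $\ell$ edges in $\Gamma$ form a basis of $M_{p+\ell}$.

If $\Gamma$ is as in Lemma~\ref{rauzy}(1), then $M_{p+2}\to A_{p+2}$ is bijective and we are done. Otherwise $\Gamma$ is a figure eight with center $w$, and the kernel of $M_{p+2}\to A_{p+2}$ is spanned by a single element $\rho$. Let $S$ be the set of paths that occur in $\rho$ with nonzero coefficient. We must show that $S$ has only one element. Call {\em central} the four paths $awa$, $awb$, $bwa$, $bwb$. Applying Lemma~\ref{rauzy}(2) to the two initial languages, we see that the greatest and the least element of $S$ are both central. So it suffices to prove that $S$ contains at most one central path. We do this in three steps.

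\smallskip

\noindent{\em Step 1. The words $baw$ and $abw$ are paths.}\enspace Let $v$ be the prefix of length $n$ of $w$. Since $bv\ne0$, either $v=a^n$ or $v=a^{n-1}b$. Since $av\ne0$, the first possibility is excluded. Therefore $aaw=0$ in $M$, and also $bbw=0$. As the edges $aw$ and $bw$ can be extended to the left in $\Gamma$, the assertion follows.

\smallskip

\noindent{\em Step 2. The space $M_1\rho+\rho M_1$ has dimension at most $2$.}\enspace A loop of $\Gamma$ would be an edge $a^{p+1}$ or $b^{p+1}$, and these words are zero. So $\Gamma$ has no loops, and exactly two paths of two edges end at $w$. Hence
$$
\dim M_{p+3}=\dim M_{p+2}+2=p+6.
$$
Since $\dim A_{p+3}=p+4$, the kernel of $M_{p+3}\to A_{p+3}$ has dimension $2$. It contains $M_1\rho+\rho M_1$.

\smallskip

\noindent{\em Step 3. Either $a\rho=0$ or $b\rho=0$ in $M$.}\enspace Suppose not. The elements $a\rho$ and $b\rho$ have no word in common, so they are linearly independent. By Step~2, they span a space that contains $\rho a$ and $\rho b$. The paths that occur in $\rho a$ or $\rho b$ are the paths $e_1e_2e_3$ of three edges with $e_1e_2\in S$. Those that occur in $a\rho$ or $b\rho$ are the ones with $e_2e_3\in S$. Thus $e_1e_2\in S$ implies $e_2e_3\in S$. Since $\Gamma$ is strongly connected, $S$ contains every path of two edges.

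Write $\rho a=\kappa\,a\rho+\kappa'\,b\rho$. By Step~1, the words $bawa$ and $bawb$ are paths. The first occurs in $\rho a$ but not in $a\rho$, so $\kappa'\ne0$. The second occurs in $b\rho$ but not in $a\rho$, so it must occur in $\rho a$. This is absurd, because it ends with $b$.

\smallskip

We can now conclude. By Step~1, if $a\rho=0$ then no central path in $S$ begins with $b$, and if $b\rho=0$ then none begins with $a$. So all the central paths in $S$ have the same first letter. The same argument, applied to the opposite algebra, shows that they have the same last letter. Hence there is at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The algebras in (2) and (3) have plane growth by Lemma~\ref{D} and Proposition~\ref{languages}. For those in (1) we can assume that $k$ is algebraically closed, since neither the condition on $r$ nor the Hilbert series changes under field extension. Then there is a basis in which the coefficient of $a^2$ in $r$ vanishes. In this basis the algebra is some $D(1;\alpha,\beta,\gamma)$, and Lemma~\ref{D} applies.

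Conversely, let $A$ have plane growth. Up to a scalar it has exactly one quadratic relation. If this relation is not a multiple of a square, then $A$ is a quotient of an algebra in (1), and is equal to it by comparing dimensions. Otherwise, choose a basis $a,b$ of $A_1$ with $b^2=0$. If $ba^jb=0$ for all $j$, then in the same way $A=k[L(a,a,\dots)]$. If not, let $n\ge2$ be the least integer with $ba^{n-1}b\ne0$, and consider the element $r$ introduced above.

If $\varepsilon\ne0$, then by Lemma~\ref{nilpotent} we can choose $a$ with $a^{n+1}=0$. By Proposition~\ref{rigidity}, $A=k[L]$ for a language $L$ of plane growth that does not contain $b^2$. By Proposition~\ref{languages}, $A$ is in (3). If $\varepsilon=0$, then $A=D(n;\alpha,\beta,\gamma)$ by Lemma~\ref{inflated}. By~\eqref{rule} we can arrange that $\gamma=0$, except when $\alpha+\beta=0$ and $\gamma\ne0$, in which case $A\cong J(n)$. When $\gamma=0$ we get $Q(n,q)$ if $\alpha\beta\ne0$, and one of the algebras $k[L^\pm(a,\dots,a)]$ of Example~\ref{examples} if $\alpha\beta=0$.

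It remains to compare the algebras. Those in (1) have no nonzero element of degree one with square zero. In those of (2) and (3), these elements are the nonzero multiples of $b$. So any isomorphism between two of the latter has the form~\eqref{subst}. It preserves the integer $n$ (or the fact that all the $ba^jb$ vanish) and the vanishing of $\varepsilon$. If $\varepsilon=0$, then by~\eqref{rule} it preserves the ratio $(\alpha:\beta)$, and when $\alpha+\beta=0$ it also preserves the vanishing of $\gamma$. If $a^{n+1}=0$ in both algebras, then $\nu=0$, because the nonzero word $a^nb$ has coefficient $\mu^n\nu$ in $(\mu a+\nu b)^{n+1}$. Hence the two languages are equal.
\end{proof}

\section{Graded twisted planes}

We now decide where $x$ and $y$ can be placed in the algebras of Theorem~\ref{main}. Let $A$ have plane growth and let $x,y$ be a basis of $A_1$. By counting dimensions, $(A,x,y)$ is a twisted plane as soon as the $x^iy^j$ span $A$. By induction on the degree, this happens if and only if
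\begin{equation}\label{criterion}
A_m=xA_{m-1}+ky^m\qquad\text{for all $m\ge1$.}
\end{equation}
In that case $y^m\notin xA$ for every $m$.

For $\alpha,\beta,\gamma\in k$, let
$$
C(\alpha,\beta,\gamma)=k\langle x,y\rangle/(yx-\alpha x^2-\beta xy-\gamma y^2),
$$
and define
$$
E_0=F_0=1,\qquad E_j=\beta E_{j-1}+F_{j-1},\qquad F_j=F_{j-1}-\alpha\gamma E_{j-1}.
$$
Conner and Goetz proved that $C(\alpha,\beta,\gamma)$ is a twisted plane if and only if $F_j\ne0$ for all $j$ \cite[Section~3]{C-G2}. They take $k$ algebraically closed, but both conditions are unaffected by field extension.

Next, write $b=x-y$. For $n\ge2$ and $\mu,\nu\in k$, let $P(n,\mu,\nu)$ be the algebra with generators $x,y$ and relations
$$
bx^jb=0\quad(0\le j\le n-2),\qquad bx^{n-1}b=\mu\,x^nb+\nu\,by^n.
$$
Let $P(\infty)$ be the algebra with relations $bx^jb=0$ for all $j\ge0$. Define
$$
R_{-1}=-1,\qquad R_j=(1-\mu)\nu^j-\mu R_{j-1}\quad(j\ge0).
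$$
So $R_0=1$ and $R_1=\nu-\mu-\mu\nu$. The planes in the next proposition were found in \cite{B-V}. We include a short proof.

\begin{proposition}\label{P}
The algebra $P(\infty)$ is a twisted plane. If $(\mu,\nu)\ne(0,0)$, then $P(n,\mu,\nu)$ is a twisted plane if and only if $R_j\ne0$ for all $j\ge1$.
\end{proposition}

\begin{proof}
The relations $bx^jb=0$ for $j\le n-2$ imply $by^jb=0$ for $j\le n-2$, and
\begin{equation}\label{xy}
z:=bx^{n-1}b=by^{n-1}b,\qquad x^nb=y^nb+z,\qquad bx^n=by^n+z.
\end{equation}
Taking $a=x$, we get $P(n,\mu,\nu)=D(n;\mu,\nu,-1-\nu)$ and $P(\infty)=k[L(a,a,\dots)]$. So these algebras have plane growth. Let $A$ be one of them, and let $\xi_m$ be the class of $y^m$ in the right module $A/xA$. Condition~\eqref{criterion} says that $\xi_mb\in k\xi_{m+1}$ for all $m\ge0$. We always have $\xi_0b=-\xi_1$. In $P(\infty)$ this gives $\xi_mb=-\xi_0by^{m-1}b=0$ for $m\ge1$, which proves the first assertion.

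In $P(n,\mu,\nu)$ the last relation can be written as $(1-\mu)by^{n-1}b=\mu y^nb+\nu by^n$. Hence, if $\xi_mb=\theta\xi_{m+1}$ with $\theta\in k$, then
\begin{equation}\label{step}
\theta\,\xi_{m+l}b=0\quad(0<l<n)\qquad\text{and}\qquad\bigl((1-\mu)\theta-\mu\bigr)\xi_{m+n}b=\nu\theta\,\xi_{m+n+1}.
\end{equation}

Assume that $\nu=0$. Then $\mu\ne0$ and $R_j=(-\mu)^j\ne0$ for $j\ge0$. With $m=0$ and $\theta=-1$, formulas~\eqref{step} give $\xi_lb=0$ for $1\le l\le n$. With $\theta=0$, they show that $\xi_mb=0$ implies $\xi_{m+n}b=0$. So $A$ is a twisted plane.

Assume that $\nu\ne0$. Suppose that $R_{j-1}\ne0$ and $\xi_{jn}b=(\nu^j/R_{j-1})\xi_{jn+1}$, as is the case for $j=0$. Then~\eqref{step} gives
$$
\xi_{jn+l}b=0\quad(0<l<n)\qquad\text{and}\qquad R_j\,\xi_{(j+1)n}b=\nu^{j+1}\xi_{(j+1)n+1}.
$$
If no $R_j$ vanishes, then~\eqref{criterion} follows by induction. If $R_j$ is the first one that vanishes, then $y^{(j+1)n+1}\in xA$, and $A$ is not a twisted plane.
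\end{proof}

\begin{proposition}\label{S}
Let $L$ be a language of plane growth and let $\lambda\in k\setminus\{0,1\}$. Then
$$
S(L,\lambda)=\bigl(k[L],\ a+b,\ a+\lambda b\bigr)
$$
is a graded twisted plane.
\end{proposition}

\begin{proof}
Put $A=k[L]$, $x=a+b$ and $y=a+\lambda b$. Every word of $L$ can be extended to the left, so $xA_{m-1}$ has codimension one in $A_m$. Moreover, there is a word $v\in L_{m-1}$ with $av,bv\in L$. These two words have the same coefficient in any element of $xA_{m-1}$. Their coefficients in $y^m$ are $\lambda^e$ and $\lambda^{e+1}$, where $e$ is the number of letters $b$ in $v$. Hence $y^m\notin xA_{m-1}$, and~\eqref{criterion} holds.
\end{proof}

\begin{theorem}\label{planes}
Up to equivalence, the graded twisted planes over $k$ are the following:
\begin{enumerate}

\smallskip

\item $C(\alpha,\beta,\gamma)$, where $F_j\ne0$ for all $j\ge1$.

\smallskip

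\item $P(n,\mu,\nu)$, where $n\ge2$ and $R_j\ne0$ for all $j\ge1$.

\smallskip

\item $P(\infty)$.

\smallskip

\item $S(L(\delta),\lambda)$ with $\delta$ infinite, and $S(L^\pm(\delta),\lambda)$ with $\delta$ finite, where $\lambda\in k\setminus\{0,1\}$ and $\delta$ begins with $a$ and contains $b$.

\smallskip

\end{enumerate}
The only equivalences between members of this list are those between $C(\alpha,\beta,\gamma)$ and $C(t\alpha,\beta,t^{-1}\gamma)$, for $t\in k\setminus\{0\}$.
\end{theorem}

\begin{proof}
We have seen that all of these are twisted planes (note that $R_1\ne0$ excludes $\mu=\nu=0$). Let $(A,x,y)$ be any graded twisted plane, and apply Theorem~\ref{main}. If $A$ is as in item~(1) of that theorem, then $A=C(\alpha,\beta,\gamma)$, where $\alpha x^2+\beta xy+\gamma y^2$ is the expansion of $yx$.

Otherwise $A_1$ contains a unique line $kb$ with $b^2=0$. Neither $x$ nor $y$ is nilpotent, so after rescaling them we have $b=x-y$. By the proof of Theorem~\ref{main} there are three possibilities.

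If $bx^jb=0$ for all $j$, then $A=P(\infty)$.

If $A$ is isomorphic to some $D(n;\alpha,\beta,\gamma)$ with $n\ge 2$, then by~\eqref{rule} it has a presentation of this form with $a=x$. By~\eqref{xy} its last relation is
$$
\alpha\,x^nb+\beta\,by^n+(\beta+\gamma)z=0.
$$
The elements $x^nb=x^{n+1}-x^ny$ and $by^n=xy^n-y^{n+1}$ are linearly independent, so $\beta+\gamma\ne0$. Hence $A=P(n,\mu,\nu)$ with $(\mu,\nu)\ne(0,0)$, and Proposition~\ref{P} applies.

In the remaining case $A=k[L]$, where $b^2=0$ and $a$ is nilpotent. By Example~\ref{examples}, the sequence $\delta$ that defines $L$ begins with $a$ and contains $b$. Both coordinates of $x$ and of $y$ in the basis $a,b$ are nonzero. Rescaling $a$, $b$ and $y$, we get $x=a+b$ and $y=a+\lambda b$ with $\lambda\ne0,1$.

We turn to equivalences. By Theorem~\ref{main}, planes in different items have non-isomorphic algebras. In (1), rescaling $x$ and $y$ has the stated effect. In (2), an equivalence preserves the line spanned by $x-y$, so it multiplies $x$ and $y$ by the same scalar. Hence it preserves $n$, $\mu$ and $\nu$. In (4), the proof of Theorem~\ref{main} shows that an equivalence preserves $L$ and multiplies $a$ and $b$ by scalars. These scalars are equal because the line spanned by $a+b$ is preserved, and so $\lambda$ is preserved too.
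\end{proof}

\begin{remark}\label{dictionary}
In items (2) and (4) we have $y^jx=x^{j+1}-x^jy+y^{j+1}$ for $j<n$, where in (4) the sequence $\delta$ begins with exactly $n-1$ letters $a$. The next commutation rule is
\begin{align*}
y^nx&=(1-\mu)x^{n+1}-(1-\mu)x^ny-\nu xy^n+(1+\nu)y^{n+1}&&\text{in (2),}\\
y^nx&=\lambda x^{n+1}-x^ny+\lambda^{-1}y^{n+1}&&\text{in (4).}
\end{align*}
So, in the notation of \cite{B-V}, item~(2) is the family $A(n,1-\mu,\nu)$, item~(3) is the isolated example, and item~(4) is exactly the unclassified case.
\end{remark}

\begin{remark}
Other positive gradings add only Ore extensions. For instance, if $0<\deg x<\deg y$ and the twisting map is homogeneous, then $yx\in k\,xy+k[x]$.
\end{remark}

Following \cite{B-V}, a graded twisted plane has the {\em $m$-extension property} if it is determined by the expansions of $y^jx$ for $j<m$. In the classification table of that paper it is conjectured that no plane in the unclassified case has this property, for any $m$.

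\begin{corollary}\label{extension}
A plane in item~(4) of Theorem~\ref{planes} has the $m$-extension property for some $m$ if and only if $\delta$ is finite. So the conjecture fails over every field with more than two elements.
\end{corollary}

\begin{proof}
The expansions of $y^jx$ for $j<m$ allow us to write every word of length at most $m$ in terms of the $x^iy^l$. Hence they are equivalent to the set of all relations of degree at most $m$. If $\delta$ has finite length $h$, then $k[L^\pm(\delta)]$ is defined by relations of degree at most $m=|w_h|+2$. Any graded twisted plane that satisfies them is a quotient of this algebra with the same Hilbert series, and so coincides with it. If $\delta$ is infinite, then $S(L(\delta),\lambda)$ and $S(L^+(\delta_1,\dots,\delta_h),\lambda)$ are different planes with the same relations up to degree $|w_h|+1$, and $h$ is arbitrary.
\end{proof}

\begin{example}
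The smallest counterexamples come from $\delta=(a,b)$. We have
$$
k[L^+(a,b)]=k\langle a,b\rangle/(b^2,\ a^3,\ a^2bab).
$$
For each $\lambda\ne0,1$, the corresponding twisted plane is defined by the rules
\begin{align*}
yx&=x^2-xy+y^2,\\
y^2x&=\lambda x^3-x^2y+\lambda^{-1}y^3,\\
y^3x&=\lambda x^4-\lambda x^3y+y^4,\\
y^4x&=\lambda^2x^5-\lambda x^4y+(1-\lambda)x^2y^3+y^5.
\end{align*}
To check them, note that the coefficient of a word of $L^+(a,b)$ in $x^iy^j$ is $\lambda^e$, where $e$ counts the letters $b$ among its last $j$ letters. For $y^jx$ one counts among the first $j$ letters.
\end{example}

\section{Some ring theoretic consequences}

We will use the following fact \cite[Lemma~8.2]{A-T-V}: if $g$ is a homogeneous element of positive degree in a graded algebra $A$, with $gA=Ag$, and $A/(g)$ is noetherian, then $A$ is noetherian.

\begin{corollary}\label{dichotomy}
Let $A$ be a graded algebra of plane growth. Exactly one of the following holds:
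\begin{enumerate}
\item $A$ is left and right noetherian. This happens for the algebras $Q(n,q)$ and $J(n)$, and for the quadratic algebras whose relation is a tensor of rank two.
\item $A$ is isomorphic to a monomial algebra, and is neither left nor right noetherian.
\end{enumerate}
\end{corollary}

\begin{proof}
A quadratic relation of rank one that is not a multiple of a square is a product of two independent linear forms, and so it defines a monomial algebra. A relation of rank two defines, over the algebraic closure of $k$, a quantum plane or the Jordan plane. These are noetherian, and hence so is $A$.

Let $n\ge2$ and $g=\sum_{i=0}^{n-1}a^iba^{n-1-i}$. In $B_n$ we have
$$
bg=gb=z\qquad\text{and}\qquad ag-ga=a^nb-ba^n.
$$
In $Q(n,q)$ the element $a^n$ is normal, and $g$ is central modulo $a^n$. In $J(n)$ we have $ag=g(a+b)$, so $g$ is normal, and $a^n$ is central modulo $g$. In both cases $A/(a^n,g)$ is finite dimensional, because all the words $ba^jb$ vanish in it. So $A$ is noetherian.

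By Theorem~\ref{main}, the remaining algebras have the form $k[L]$. Ordered by prefixes, $L$ is a tree with a branching vertex at every level. By K\"onig's lemma it has an infinite branch that passes through infinitely many branching vertices. The words that leave the branch at these vertices form an infinite set in which no word is a prefix of another. They generate a right ideal that is not finitely generated. The argument for left ideals is symmetric.
\end{proof}

In particular, every prime algebra of plane growth that is not noetherian is one of the monomial projective lines of \cite{B-G}. We finish with a statement that needs no grading.

\begin{corollary}
Let $R$ be an algebra generated by a subspace $V$ that contains $1$. Assume that $\dim V^m\le\binom{m+2}{2}$ for all $m$, and that $\dim V^m$ is not bounded by a linear function of $m$. Then the graded algebra associated with the filtration by powers of $V$ is one of those in Theorem~\ref{main}. If it is not monomial, then $R$ is noetherian.
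\end{corollary}

\begin{proof}
By Proposition~\ref{bergman}, $\dim V^m/V^{m-1}\ge m+1$ for all $m\ge1$. Adding these inequalities, we see that each of them is an equality. So the associated graded algebra has plane growth. The last assertion follows from Corollary~\ref{dichotomy}, since a filtered algebra is noetherian whenever its associated graded algebra is.
\end{proof}

This applies to every twisted plane in which $y^jx^i$ has total degree at most $i+j$ for all $i,j$. The leading terms of its twisting map then define one of the planes in Theorem~\ref{planes}.

\end{document}
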